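\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\Sy}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Hardy spaces and the Riesz transform on doubling graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a lazy reversible random walk on a graph with doubling volume. Feneuil proved that the Hardy spaces of functions and of $1$-forms defined by molecules agree with those defined by quadratic functionals, and that the Riesz transform is bounded from the first to the second, and into $L^1$. We give a short and self-contained proof of this theorem. One Cauchy integral for $d+d^*$ provides all the off-diagonal estimates, a greedy choice of balls provides the molecular decomposition, and the case of forms is deduced from that of functions. The proof needs neither Gaffney estimates for the walk nor duality. The same tools identify the dual of $H^1$.
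\end{abstract}

\tableofcontents

\bigskip

Throughout, $X\lesssim Y$ stands for $X\le CY$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. The constants $C,c>0$ may depend on the graph and on exponents such as $\alpha,\beta,\epsilon,M$, but not on scales, balls or functions. Inclusions of normed spaces are continuous, and equalities hold with equivalent norms.

\section{Introduction and statement of the results}

The Riesz transforms of $\mathbb R^n$ do not preserve $L^1$, but they preserve the Hardy space $H^1$. For more general Laplacians, one obtains a similar statement by adapting the Hardy space to the operator. This was done by Duong and Yan \cite{DY} under pointwise heat kernel bounds, and later under $L^2$ bounds only, in \cite{AMR,HM,HLMMY}. On graphs, Bui and Duong \cite{BD} worked with a Gaussian upper bound. Feneuil \cite{F} removed this assumption, introduced a Hardy space of $1$-forms, and proved the $H^1$-$H^1$ and $H^1$-$L^1$ boundedness of the Riesz transform.

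The purpose of this paper is to give a simpler proof of Feneuil's theorem. Every operator in the argument is a holomorphic function $g$ of the Laplacian, possibly $\ell^2$-valued, or the Riesz transform of such a function. Its off-diagonal decay can be read from the size of $g$ on a sector. The estimates on operators thus become elementary inequalities between complex numbers, which do not distinguish between the different kinds of molecules, or between integer and fractional orders.

\subsection{The discrete setting}

We follow the notation of \cite{F}. The infinite set $\Gamma$ carries weights $\mu_{xy}=\mu_{yx}\ge0$, and $x\sim y$ means $\mu_{xy}>0$. The resulting graph is connected and has bounded degree; $\dist$ is its distance. The spaces $L^p(\Gamma)$ refer to the measure $m(x)=\sum_y\mu_{xy}$. We write $B(x,r)=\{y:\dist(x,y)<r\}$, and $V(x,r)$ or $V(B)$ for the measure of a ball. The ball $\lambda B$ has the same center as $B$ and $\lambda$ times its radius. We put $C_1(B)=4B$ and $C_j(B)=2^{j+1}B\setminus2^jB$ for $j\ge2$.

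The Markov operator and the Laplacian are
\[
Pf(x)=\frac1{m(x)}\sum_y\mu_{xy}f(y),\qquad \Delta=I-P,
\]
and $p_l$ is the symmetric kernel of $P^l$ with respect to $m$. Since $P$ is a contraction on every $L^p$, the binomial series defines $\Delta^\beta$ as a bounded operator on every $L^p$ when $\beta>0$.

A $1$-form is an antisymmetric function $F$ on $T_\Gamma=\{(x,y):x\sim y\}$. Set
\[
|F|(x)^2=\frac1{2m(x)}\sum_y\mu_{xy}|F(x,y)|^2,\qquad df(x,y)=f(x)-f(y),\qquad d^*F(x)=\frac1{m(x)}\sum_y\mu_{xy}F(x,y).
\]
The $L^p$ norms of $F$ are those of $|F|$, and $\nabla f=|df|$. The operator $d^*$ is the $L^2$ adjoint of $d$, and $d^*d=\Delta$. Since $|d^*F|\le\sqrt2\,|F|$, it is also bounded from $L^1(T_\Gamma)$ to $L^1(\Gamma)$.

\subsection{Assumptions on the graph}

We always assume that, for all $x\in\Gamma$ and $r>0$,
\begin{gather}
V(x,2r)\lesssim V(x,r),\tag{DV}\label{DV}\\
\mu_{xx}\ge\epsilon_{LB}\,m(x),\qquad\text{where }\epsilon_{LB}>0.\tag{LB}\label{LB}
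\end{gather}
Let $d_0$ be the infimum of the $\nu$ such that $V(x,\lambda r)\lesssim\lambda^\nu V(x,r)$ for $\lambda\ge1$. The Gaussian bound
\begin{equation}
p_{l-1}(x,y)\lesssim V(x,\sqrt l)^{-1}e^{-c\dist(x,y)^2/l}\qquad(x,y\in\Gamma,\ l\in\N^*)\tag{UE}\label{UE}
\end{equation}
is not assumed. When it holds, it enlarges the range of the exponents.

\begin{defi}
A number $\alpha>0$ is \emph{admissible} if $\alpha>d_0/4$ or if \eqref{UE} holds.
\end{defi}

If $\dist(x,y)=2r$, then $B(x,r)$ and $B(y,r)$ are disjoint subsets of $B(x,3r)$ with comparable volumes. Hence $V(x,3r)\ge(1+c)V(x,r)$ for $r\in\N^*$, and $m(\Gamma)=\infty$. As $\langle\Delta f,f\rangle=\|df\|_2^2$, it follows that $\Delta$ is injective on $L^2$. The polar decomposition $d=R\Delta^{1/2}$ therefore defines the \emph{Riesz transform} $R=d\Delta^{-1/2}$ as an isometry from $L^2(\Gamma)$ onto $H^2(T_\Gamma)$, the closure of $d(L^2(\Gamma))$. We have
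\begin{equation}\label{polar}
d^*R=\Delta^{1/2}\ \text{ on }L^2(\Gamma),\qquad \Delta^{1/2}R^*=d^*\ \text{ on }L^2(T_\Gamma).
\end{equation}

\subsection{Definition of Hardy spaces}

\begin{defi}
Let $s\in\N^*$ and $0<\epsilon<\infty$. A function $b$ is an \emph{$(s,\epsilon)$-block} if, for some ball $B$ of radius $\sqrt s$,
\[
\|b\|_{L^2(C_j(B))}\le2^{-j\epsilon}V(2^jB)^{-1/2}\qquad\text{for all }j\ge1.
\]
It is an \emph{$(s,\infty)$-block} if it is supported in such a ball and $\|b\|_2\le V(B)^{-1/2}$.
\end{defi}

Blocks belong to $L^2$ and satisfy $\|b\|_1\lesssim1$. Consider the two families of functions
\[
\Sy_s^{1,M}=\Big\{\prod_{i=1}^M\big(1-(1-z)^{s_i}\big):\ s_i\in\N,\ s\le s_i\le2s\Big\},\qquad
\Sy_s^{2,M}=\Big\{\Big(\frac{sz}{1+sz}\Big)^M\Big\}.
\]
In the first one $M\in\N^*$. In the second one we allow any real $M>0$.

\begin{defi}
Let $\kappa\in\{1,2\}$ and $0<\epsilon\le\infty$. A \emph{$(BZ_\kappa,M,\epsilon)$-molecule} is a function $A(\Delta)b$, where $A\in\Sy_s^{\kappa,M}$ and $b$ is an $(s,\epsilon)$-block for some $s$. It is called an \emph{atom} if $\epsilon=\infty$. The space $H^1_{BZ\kappa,M,\epsilon}(\Gamma)$ consists of the pointwise sums $\sum\lambda_ia_i$ of such molecules with $(\lambda_i)\in\ell^1$. Its norm is the infimum of $\sum|\lambda_i|$.

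For $M\in\N$, the space $H^1_{BZ2,M+\frac12,\epsilon}(T_\Gamma)$ is built in the same way from the forms
\begin{equation}\label{formmol}
s^{M+\frac12}d\Delta^M(I+s\Delta)^{-M-\frac12}b=R\,A(\Delta)b,\qquad A\in\Sy_s^{2,M+\frac12}.
\end{equation}
\end{defi}

These are the definitions of \cite{F}, inspired by \cite{BZ}. We have corrected three misprints: the range of the $s_i$ for atoms and, for forms, the sign in $I+s\Delta$ and the exponent of $V(2^jB)$.

\begin{defi}
For $\beta>0$ and $f$ in $L^1$ or $L^2$, let
\[
L_\beta f(x)=\Big(\sum_{l\ge1}\frac{l^{2\beta-1}}{V(x,\sqrt l)}\sum_{y\in B(x,\sqrt l)}|\Delta^\beta P^{l-1}f(y)|^2m(y)\Big)^{1/2}.
\]
The space $E^1_{quad,\beta}(\Gamma)$ consists of the $f\in L^2(\Gamma)$ with finite norm $\|L_\beta f\|_1$. The space $E^1_{quad,\beta}(T_\Gamma)$ consists of the $F\in H^2(T_\Gamma)$ with finite norm $\|L_\beta\Delta^{-1/2}d^*F\|_1=\|L_\beta R^*F\|_1$.
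\end{defi}

A \emph{completion in $L^1$} of a normed space $E$ is a Banach space $X\subset L^1$ of which $E$ is a dense subspace. If it exists, it is the set of $L^1$ limits of Cauchy sequences of $E$, so it is unique.

\subsection{Definition of BMO spaces}

Fix a ball $B_0$ of radius $1$. For $M\in\N^*$ and $0<\epsilon<\infty$, let $\mathcal M_0^{M,\epsilon}$ be the space of functions $\Delta^M\varphi$, $\varphi\in L^2$, with finite norm $\sup_j2^{j\epsilon}V(2^jB_0)^{1/2}\|\varphi\|_{L^2(C_j(B_0))}$. Let $\mathcal E_M$ and $\mathcal F_M$ be the union and the intersection over $\epsilon$ of the duals of these spaces. Atoms belong to every $\mathcal M_0^{M,\epsilon}$ (see Section \ref{secBMO}). The space $BMO_{BZ\kappa,M}(\Gamma)$ consists of the $f\in\mathcal E_M$ for which
\[
\|f\|_{BMO_{BZ\kappa,M}}=\sup\{|f(a)|:\ a\text{ is a }(BZ_\kappa,M,\infty)\text{-molecule}\}
\]
is finite, modulo those for which it vanishes. By duality in $L^2(B)$, this is the quantity used in \cite{F}, namely the supremum of the $L^2$ averages of $A(\Delta)f$, $A\in\Sy_s^{\kappa,M}$, over the balls of radius $\sqrt s$.

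\subsection{Main results}

The following statement gathers Feneuil's theorem on the Riesz transform and his characterizations of the two Hardy spaces, with and without \eqref{UE}.

\begin{theo}\label{main}
Assume \eqref{DV} and \eqref{LB}. Let $\beta>0$ and $0<\epsilon\le\infty$.
\begin{enumerate}
\item[(i)] Let $\kappa\in\{1,2\}$ and let $M$ be admissible (an integer if $\kappa=1$). Then
\[
E^1_{quad,\beta}(\Gamma)=H^1_{BZ\kappa,M,\epsilon}(\Gamma)\cap L^2(\Gamma).
\]
The completion of $E^1_{quad,\beta}(\Gamma)$ in $L^1(\Gamma)$ exists and equals $H^1_{BZ\kappa,M,\epsilon}(\Gamma)$. This space is thus independent of all the parameters, and is denoted by $H^1(\Gamma)$.
\item[(ii)] Let $M\in\N$ be such that $M+\frac12$ is admissible. Then
\[
E^1_{quad,\beta}(T_\Gamma)=H^1_{BZ2,M+\frac12,\epsilon}(T_\Gamma)\cap L^2(T_\Gamma).
\]
The completion of $E^1_{quad,\beta}(T_\Gamma)$ in $L^1(T_\Gamma)$ exists and equals $H^1_{BZ2,M+\frac12,\epsilon}(T_\Gamma)$. It is denoted by $H^1(T_\Gamma)$.
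\item[(iii)] The Riesz transform $d\Delta^{-1/2}$ extends to an isomorphism from $H^1(\Gamma)$ onto $H^1(T_\Gamma)$. In particular, $\|\nabla\Delta^{-1/2}f\|_1\lesssim\|f\|_{H^1(\Gamma)}$.
\end{enumerate}
\end{theo}

Theorem \ref{main} is proved in Sections \ref{secprel} and \ref{secHardy}. The next result is not needed for it, and is proved in Section \ref{secBMO}.

\begin{theo}\label{bmo}
Assume \eqref{DV} and \eqref{LB}, and let $M\in\N^*$.
\begin{enumerate}
\item[(i)] The space $H^1_{BZ\kappa,M,\epsilon}(\Gamma)$ does not depend on $\kappa$ or $\epsilon$. Moreover $BMO_{BZ1,M}(\Gamma)=BMO_{BZ2,M}(\Gamma)$, and each element of this space has a representative in $\mathcal F_M$.
\item[(ii)] If $M$ is admissible, $BMO_{BZ\kappa,M}(\Gamma)$ is the dual of $H^1(\Gamma)$. In particular, it is the same for all admissible $M$.
\end{enumerate}
\end{theo}

\begin{rmq}
In \cite{F}, the duality between $H^1_{BZ\kappa,M,\epsilon}$ and $BMO_{BZ\kappa,M}$ is also stated for non-admissible $M$, a range in which the molecular space is not identified with $H^1(\Gamma)$. This is the only assertion in the theorems of \cite[\S1.6]{F} that we do not reprove. It plays no role in Theorem \ref{main}.
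\end{rmq}

\subsection{Comparison with other papers}

\begin{itemize}
\item \textbf{Comparison with \cite{F}.} The statements are due to Feneuil. We keep his reproducing formula, which extends one from \cite{BR}, and the usual plan of analysis and synthesis through a tent space.

His proof relies on the Gaffney estimates of \cite{CGZ}, their time derivatives \cite{Du}, weighted estimates for the gradient, and five off-diagonal lemmas for quadratic functionals. Lemma \ref{off} replaces all of these. He goes from one kind of molecule to the other through BMO and duality, whereas Proposition \ref{synth} produces either kind directly. He treats forms by a second series of estimates, whereas we apply the result for functions with a half-integer order. Finally, the tent space decomposition, which he quotes, is proved here. The later paper \cite{F2} extends the method of \cite{F} to sub-Gaussian estimates.

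\item \textbf{Comparison with \cite{AMR} and \cite{AMM}.} The use of $d+d^*$, and the passage from resolvent bounds to off-diagonal bounds by a Cauchy integral, come from these papers and from \cite{AKM}. Our resolvent bound is the argument of Combes and Thomas \cite{CT}. What we add is that, on a bounded sector, this applies to the discrete family $(\Delta^\beta P^{l-1})_l$ as a single $\ell^2$-valued symbol. The duality and interpolation theory of tent spaces is not needed. Neither is the finite propagation speed used in \cite{AMM} for the completion in $L^1$.

\item \textbf{Sources of the two decompositions.} Lemma \ref{blocks} is a form of the atomic decomposition of slice spaces \cite{AM}. Lemma \ref{tent} is a form of the theorem of Coifman, Meyer and Stein \cite{CMS}; see \cite{R} for doubling spaces. Sorting by level sets that fill half of a ball goes back to Chang and Fefferman \cite{CF}, and Vitali coverings are used for tent spaces in \cite{AK}. Combining the two avoids maximal functions and Whitney coverings.

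\item \textbf{Comparison with \cite{W}.} Wang recently obtained weak type $(1,1)$ bounds for Riesz transforms on graphs without global doubling, by an obstacle problem. That is a different endpoint estimate, and it is not used here.
\end{itemize}

\section{Preliminary results}\label{secprel}

\subsection{Symbols}

By \eqref{LB}, the self-adjoint operator $P-\epsilon_{LB}I$ has nonnegative entries and row sums $1-\epsilon_{LB}$. Hence $\|\Delta\|_{2\to2}\le2-2\epsilon_{LB}<2$. Fix $\rho>1$ and $\theta\in(0,\pi/2)$ with $\|\Delta\|_{2\to2}<\rho<2\cos\theta$, and set
\[
\Omega=\{z:\ 0<|z|\le\rho,\ |\arg z|\le\theta\},\qquad\omega_s(z)=\min(1,s|z|).
\]
On $\Omega$ we have $|1-z|^2\le1-(2\cos\theta-\rho)|z|$, so that
\begin{equation}\label{stolz}
|1-z|\le e^{-c|z|}.
\end{equation}
Thus $1-e^{-cs|z|}\le|1-(1-z)^s|\le\min(2,s|z|)$. Also $|1+sz|\simeq1+s|z|$ on $\Omega$. Therefore
\begin{equation}\label{size}
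|A|\simeq\omega_s^M\quad\text{on }\Omega,\qquad\text{for all }A\in\Sy_s^{\kappa,M}.
\end{equation}

A \emph{scalar symbol} is a function holomorphic near $\Omega$, bounded on $\Omega$ and real on $(0,\rho]$. A \emph{symbol} is either a scalar symbol, or a sequence $g=(g_l)_{l\ge1}$ of scalar symbols such that $|g|=(\sum_l|g_l|^2)^{1/2}$ is bounded on $\Omega$. In the second case $g(\Delta)f$ is the function $(y,l)\mapsto g_l(\Delta)f(y)$, and all $L^2$ norms include the sum over $l$. In both cases the spectral theorem gives $\|g(\Delta)f\|_2\le\sup_\Omega|g|\,\|f\|_2$.

The basic example is $\phi_l^\gamma(z)=l^{\gamma-\frac12}z^\gamma(1-z)^{l-1}$, with $\gamma>0$. By \eqref{stolz}, on $\Omega$,
\begin{equation}\label{phi}
\sum_{l\le n}|\phi^\gamma_l(z)|^2\lesssim|z|^{2\gamma}\sum_{l\le n}l^{2\gamma-1}e^{-2cl|z|}\lesssim\omega_n(z)^{2\gamma}.
\end{equation}
In particular $|\phi^\gamma|\lesssim1$.

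\subsection{Off-diagonal decay}

\begin{lem}\label{off}
Let $\alpha>0$, $s\in\N^*$, and let $g$ be a symbol with $|g|\le\omega_s^\alpha$ on $\Omega$. If $E,E'\subset\Gamma$ and $f\in L^2$ is supported in $E'$, then
\[
\|g(\Delta)f\|_{L^2(E)}+\|Rg(\Delta)f\|_{L^2(E)}\lesssim\Big(1+\frac{\dist(E,E')^2}s\Big)^{-\alpha}\|f\|_2.
\]
\end{lem}

\begin{proof}
Let $n=\dist(E,E')$. Since $g(\Delta)$ and $R$ are contractions, we may assume $n^2\ge s$. On the complexification of $L^2(\Gamma)\oplus L^2(T_\Gamma)$, consider the self-adjoint operator $D(u,F)=(d^*F,du)$. Its norm is less than $\sqrt\rho$. Moreover $D^2(u,0)=(\Delta u,0)$, and so $\sgn(D)(u,0)=(0,Ru)$.

Let $\Sigma=\{w:\operatorname{Re}w>0,\ w^2\in\Omega\}$. Each $w\in\partial\Sigma$ is at distance at least $c|w|$ from the spectrum of $D$, for some $c\le1$. For real $\lambda$ with $|\lambda|<\sqrt\rho$, Cauchy's formula gives
\[
(1+\sgn\lambda)\,g(\lambda^2)=\frac1{\pi i}\int_{\partial\Sigma}\frac{g(w^2)}{w-\lambda}\,dw,
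\]
where $g(0)=0$. By the spectral theorem,
\begin{equation}\label{cauchy}
\big(g(\Delta)f,\ Rg(\Delta)f\big)=\frac1{\pi i}\int_{\partial\Sigma}g(w^2)\,(w-D)^{-1}(f,0)\,dw.
\end{equation}
The integral converges absolutely, because $|g(w^2)|\le(s|w|^2)^\alpha$.

Fix $w\in\partial\Sigma\setminus\{0\}$ and put $t=c|w|/4\le1$. Let $\xi(x)=\min(\dist(x,E'),n)$ on vertices and $\xi(x,y)=\frac12(\xi(x)+\xi(y))$ on edges. Let $W$ be multiplication by $e^{t\xi}$. Since $\xi$ changes by at most $\frac12$ between an edge and its endpoints,
\[
|(W^{\pm1}dW^{\mp1}-d)u\,(x,y)|\le t\,(|u(x)|+|u(y)|).
\]
So these two operators, and their adjoints, have norm at most $2t$. That is, $\|WDW^{-1}-D\|\le2t$. As $\|(w-D)^{-1}\|\le1/(4t)$, the Neumann series gives $\|W(w-D)^{-1}W^{-1}\|\le1/(2t)$. Now $\xi=0$ on $E'$, while $\xi\ge n-\frac12$ on $E$ and on the edges starting from $E$. Hence
\begin{equation}\label{CT}
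\|(w-D)^{-1}(f,0)\|_{L^2(E)}\lesssim|w|^{-1}e^{-cn|w|/4}\|f\|_2.
\end{equation}
By Minkowski's inequality, the $L^2(E)$ norm of \eqref{cauchy} is at most a constant times
\[
\|f\|_2\int_{\partial\Sigma}(s|w|^2)^\alpha e^{-cn|w|/4}\frac{|dw|}{|w|}\lesssim\Big(\frac s{n^2}\Big)^\alpha\|f\|_2.\qedhere
\]
\end{proof}

\subsection{Two decompositions}

For a function $F$ on $\Gamma\times\N^*$, define
\[
\A F(x)=\Big(\sum_{l\ge1}\frac1{V(x,\sqrt l)}\sum_{y\in B(x,\sqrt l)}|F(y,l)|^2m(y)\Big)^{1/2},
\]
so that $L_\beta f=\A(\phi^\beta(\Delta)f)$. Doubling gives $V(x,r)\simeq V(y,r)$ when $\dist(x,y)<r$. By Fubini's theorem, $\|\A F\|_2\simeq\|F\|_2$. For a ball $B$ of radius $\sqrt s$, let $\widehat B=B\times\{1,\dots,s\}$. If $F$ is supported in $\widehat B$, then $\A F$ is supported in $2B$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{box}
\|\A F\|_1\lesssim V(B)^{1/2}\|F\|_2.
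\end{equation}

\begin{lem}\label{blocks}
Every $(s,\epsilon)$-block is a sum $\sum\lambda_ib_i$ of $(s,\infty)$-blocks, converging in $L^1$ and in $L^2$, with $\sum|\lambda_i|\lesssim1$.
\end{lem}

\begin{proof}
Let $b$ be an $(s,\epsilon)$-block with ball $B$ and $\epsilon<\infty$. For $x\in\Gamma$, put
\[
b_x(y)=\frac{m(x)}{V(y,\sqrt s)}\1_{B(x,\sqrt s)}(y)\,b(y).
\]
Then $\sum_xb_x=b$. All the terms have the sign of $b$, so the sum converges in $L^1$ and in $L^2$. Let $F(y,l)=b(y)\1_{l=s}$. Then $b_x$ is $\lambda_x$ times an $(s,\infty)$-block, with $\lambda_x=V(x,\sqrt s)^{1/2}\|b_x\|_2\lesssim m(x)\A F(x)$. Applying \eqref{box} on each annulus,
\[
\sum_x\lambda_x\lesssim\|\A F\|_1\lesssim\sum_{j\ge1}V(2^{j+1}B)^{1/2}\|b\|_{L^2(C_j(B))}\lesssim1.\qedhere
\]
\end{proof}

\begin{rmq}\label{banach}
The operator $(I+s\Delta)^{-1}=\sum_ks^k(1+s)^{-k-1}P^k$ is a contraction on $L^1$. By the binomial series, the operators $A(\Delta)$, $A\in\Sy_s^{\kappa,M}$, are bounded on $L^1$ uniformly in $s$. Molecular series therefore converge absolutely in $L^1$, and countably many of them can be merged into one. It follows that $H^1_{BZ\kappa,M,\epsilon}(\Gamma)$ is a Banach space contained in $L^1$. Finite sums of molecules, which lie in $L^2$, are dense in it. The space does not depend on $\epsilon$, by Lemma \ref{blocks} and because an $(s,\infty)$-block is a bounded multiple of an $(s,\epsilon)$-block.
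\end{rmq}

\begin{lem}\label{tent}
If $\A F\in L^1$, the support of $F$ can be partitioned into finite sets $Z_i\subset\widehat{B_i}$ such that
\[
\sum_iV(B_i)^{1/2}\|F\1_{Z_i}\|_2\lesssim\|\A F\|_1.
\]
\end{lem}

\begin{proof}
By dominated convergence, there are finite sets $\emptyset=K_0\subset K_1\subset\cdots$ exhausting $\Gamma\times\N^*$ with $\|\A(F\1_{K_n^c})\|_1\le2^{-n}\|\A F\|_1$. It is enough to treat each $F\1_{K_{n+1}\setminus K_n}$, so we may assume that $F$ has finite support.

Let $O_k=\{\A F>2^k\}$ for $k\in\mathbb Z$. If $F(y,l)\ne0$, then $\A F>0$ on $B(y,\sqrt l)$. Define the \emph{level} of $(y,l)$ as the largest $k$ such that $O_k$ contains at least half of the measure of $B(y,\sqrt l)$.

Fix $k$, and go through the points of level $k$ in order of nonincreasing $l$. Keep the ball $B(y,\sqrt l)$ whenever it is disjoint from those already kept. The kept balls $B$ are disjoint and at least half filled by $O_k$, so $\sum_BV(B)\le2m(O_k)$. Assign each point $(y,l)$ of level $k$ to a kept ball $B$ that meets $B(y,\sqrt l)$ and has radius at least $\sqrt l$. Then $B(y,\sqrt l)\subset3B$, and the set $Z$ of points assigned to $B$ lies in $\widehat{3B}$.

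For $(y,l)\in Z$, more than half of $B(y,\sqrt l)$ lies outside $O_{k+1}$. Hence
\[
\|F\1_Z\|_2^2\lesssim\sum_{(y,l)\in Z}|F(y,l)|^2m(y)\sum_{x\in B(y,\sqrt l)\setminus O_{k+1}}\frac{m(x)}{V(x,\sqrt l)}
\le\sum_{x\in3B\setminus O_{k+1}}\A F(x)^2m(x)\lesssim4^kV(B).
\]
Thus $V(3B)^{1/2}\|F\1_Z\|_2\lesssim2^kV(B)$. Summing over $B$ and $k$ gives at most $C\sum_k2^km(O_k)\lesssim\|\A F\|_1$.
\end{proof}

\section{Inclusions between Hardy spaces}\label{secHardy}

\subsection{From molecules to quadratic functionals}

\begin{prop}\label{anal}
Let $\alpha$ be admissible and $\beta>0$. Let $g$ be a scalar symbol with $|g|\le\omega_s^\alpha$ on $\Omega$, and let $b$ be an $(s,\epsilon)$-block. Then $a=g(\Delta)b$ satisfies
\[
N(a):=\|Ra\|_1+\|L_\beta a\|_1\lesssim1.
\]
\end{prop}

\begin{proof}
Convergence in $L^2$ implies pointwise convergence, so $N$ is countably subadditive along series that converge in $L^2$. By Lemma \ref{blocks}, we may assume that $b$ is an $(s,\infty)$-block, supported in a ball $B$.

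\smallskip
\emph{The case $\alpha>d_0/4$.} Let $F=(\phi^\beta g)(\Delta)b$, so that $L_\beta a=\A F$. By \eqref{phi} and Lemma \ref{off}, both $Ra$ and $F$ have $L^2$ norm $\lesssim4^{-j\alpha}\|b\|_2$ over $\Gamma\setminus2^jB$, for $j\ge0$. If $l>4^js$, then $|\phi_l^\beta g|\le4^{-j\alpha}|\phi_l^{\beta+\alpha}|$. So the part of $F$ where $l>4^js$ also has norm $\lesssim4^{-j\alpha}\|b\|_2$. Altogether,
\[
\|Ra\|_{L^2(\Gamma\setminus2^jB)}+\big\|F\1_{(\widehat{2^jB})^c}\big\|_2\lesssim4^{-j\alpha}V(B)^{-1/2},
\]
and $\|Ra\|_2+\|F\|_2\lesssim V(B)^{-1/2}$. Split $Ra$ along the balls $2^jB$, and $F$ along the boxes $\widehat{2^jB}$. With $d_0<\nu<4\alpha$, the Cauchy--Schwarz inequality and \eqref{box} give
\[
N(a)\lesssim\sum_{j\ge0}4^{-j\alpha}\Big(\frac{V(2^{j+1}B)}{V(B)}\Big)^{1/2}\lesssim\sum_{j\ge0}2^{j(\nu/2-2\alpha)}\lesssim1.
\]

\emph{The case of \eqref{UE}.} Let $n\ge s$, and let $B'\supset B$ be the concentric ball of radius $\sqrt n$. Since $\|b\|_1\le1$, \eqref{UE} gives $|P^nb|\lesssim V(B')^{-1}e^{-c4^j}$ on $C_j(B')$. By doubling,
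\begin{equation}\label{spread}
P^nb\ \text{ is a bounded multiple of an $(n,1)$-block.}
\end{equation}
Fix an integer $K>d_0/4$ and put $\Phi_n=(1-(1-z)^{2n})^K$. Since $\Phi_n\to1$ boundedly on $(0,\rho]$, we have, in $L^2$,
\[
a=(g\Phi_s)(\Delta)b+\sum_{n=s,2s,4s,\dots}g_n(\Delta)P^nb,\qquad g_n=g\,\frac{\Phi_{2n}-\Phi_n}{(1-z)^n}.
\]
Here $\Phi_{2n}-\Phi_n=\Phi_n\big[(1+(1-z)^{2n})^K-1\big]$ is divisible by $(1-z)^{2n}$. By \eqref{stolz} and \eqref{size},
\[
|g\Phi_s|\lesssim\omega_s^K,\qquad|g_n|\lesssim(s|z|)^\alpha e^{-cn|z|}\omega_n^K\lesssim(s/n)^\alpha\omega_n^K.
\]
The first case, with exponent $K$, applies to each term. It gives $N(a)\lesssim1+\sum_{j\ge0}2^{-j\alpha}\lesssim1$.
\end{proof}

\subsection{From quadratic functionals to molecules}

\begin{prop}\label{synth}
Let $\kappa\in\{1,2\}$, $M>0$ (an integer if $\kappa=1$) and $0<\epsilon<\infty$. Every $f\in E^1_{quad,\beta}(\Gamma)$ is a sum $\sum\lambda_ia_i$ of $(BZ_\kappa,M,\epsilon)$-molecules, converging in $L^2$, with $\sum|\lambda_i|\lesssim\|L_\beta f\|_1$.
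\end{prop}

\begin{proof}
Fix $\nu>d_0$ and an integer $K$ such that $\gamma=K-\beta>M+\nu/4+\epsilon/2$. Put
\[
\psi_l(z)=\binom{l+K-2}{K-1}l^{1-K}(2-z)^K\phi_l^\gamma(z).
\]
Then $|\psi_l|\lesssim|\phi_l^\gamma|$, and on $\Omega$
\[
\sum_{l\ge1}\psi_l\phi_l^\beta=\big(1-(1-z)^2\big)^K\sum_{l\ge1}\binom{l+K-2}{K-1}(1-z)^{2(l-1)}=1.
\]
Hence $f=\psi(\Delta)^*F$, where $F=\phi^\beta(\Delta)f\in L^2(\Gamma\times\N^*)$. Apply Lemma \ref{tent} to $F$, and set $F_i=F\1_{Z_i}$ and $\lambda_i=V(B_i)^{1/2}\|F_i\|_2$. Then $\sum\lambda_i\lesssim\|L_\beta f\|_1$. Since the $Z_i$ are disjoint, $f=\sum_i\psi(\Delta)^*F_i$ in $L^2$.

Fix $i$, let $B=B_i$ have radius $\sqrt s$, and choose any $A\in\Sy_s^{\kappa,M}$. Define a symbol by $g_l=\psi_l/A$ for $l\le s$ and $g_l=0$ for $l>s$. By \eqref{size} and \eqref{phi}, $|g|\lesssim\omega_s^{\gamma-M}$. As $F_i$ is supported in $\widehat B$,
\[
\psi(\Delta)^*F_i=A(\Delta)b,\qquad\text{where }b=g(\Delta)^*F_i.
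\]
If $u$ is supported in $C_j(B)$, Lemma \ref{off} gives
\[
|\langle b,u\rangle|\le\|F_i\|_2\,\|g(\Delta)u\|_{L^2(B)}\lesssim4^{-j(\gamma-M)}\lambda_iV(B)^{-1/2}\|u\|_2\lesssim\lambda_i2^{-j\epsilon}V(2^jB)^{-1/2}\|u\|_2.
\]
So $b$ is $C\lambda_i$ times an $(s,\epsilon)$-block, and $\psi(\Delta)^*F_i$ is $C\lambda_i$ times a molecule.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (i)]
Let $X=H^1_{BZ\kappa,M,\epsilon}(\Gamma)$. By Remark \ref{banach}, we may assume $\epsilon<\infty$. Molecular series converge in $L^1$, and each $\Delta^\beta P^{l-1}$ is bounded on $L^1$. Hence $L_\beta(\sum\lambda_ia_i)\le\sum|\lambda_i|L_\beta a_i$. By \eqref{size} and Proposition \ref{anal}, $\|L_\beta f\|_1\lesssim\|f\|_X$ for all $f\in X$. Proposition \ref{synth} shows that $E^1_{quad,\beta}(\Gamma)\subset X$, with the reverse inequality. So $E^1_{quad,\beta}(\Gamma)=X\cap L^2$.

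This subspace is dense in $X$, and $f\mapsto\|L_\beta f\|_1$ is a continuous seminorm on $X$. Therefore
\begin{equation}\label{equiv}
\|f\|_X\simeq\|L_\beta f\|_1\qquad\text{for all }f\in X.
\end{equation}
With the norm $\|L_\beta f\|_1$, the Banach space $X\subset L^1$ is thus the completion of $E^1_{quad,\beta}(\Gamma)$ in $L^1$.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
If $f\in H^1(\Gamma)\cap L^2$, the series of Proposition \ref{synth} converges in $L^2$. So Proposition \ref{anal} gives $\|Rf\|_1\lesssim\|f\|_{H^1}$. By density, $R$ extends to a bounded operator from $H^1(\Gamma)$ to $L^1(T_\Gamma)$. The identity $d^*R=\Delta^{1/2}$ persists, since $d^*$ and $\Delta^{1/2}$ are bounded on $L^1$. The extension is injective: if $Rf=0$, then $\Delta^{1/2}f=0$, so $L_{1/2}f=0$, and $f=0$ by \eqref{equiv}.

Let $X=H^1_{BZ2,M+\frac12,\epsilon}(\Gamma)$, which is $H^1(\Gamma)$ by (i), and let $Y=H^1_{BZ2,M+\frac12,\epsilon}(T_\Gamma)$. By \eqref{formmol}, the molecules of $Y$ are exactly the images under $R$ of those of $X$. A molecular series converges in $X$, so $\sum\lambda_iRa_i=R(\sum\lambda_ia_i)$ in $L^1(T_\Gamma)$. Being injective, $R$ is therefore an isometry from $X$ onto $Y$. In particular, $Y$ is a Banach space contained in $L^1(T_\Gamma)$. By definition, $R$ also maps $E^1_{quad,\beta}(\Gamma)$ isometrically onto $E^1_{quad,\beta}(T_\Gamma)$. By (i), $Y$ is the completion of the latter space in $L^1(T_\Gamma)$, and (iii) follows.

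It remains to check that every $F\in Y\cap L^2(T_\Gamma)$ belongs to $E^1_{quad,\beta}(T_\Gamma)$. Write $F=Rf$ with $f\in X$, and let $u=R^*F\in L^2$. By \eqref{polar}, $\Delta^{1/2}u=d^*F=\Delta^{1/2}f$. Thus $L_{1/2}u=L_{1/2}f\in L^1$, so $u\in X$ by (i). Since $L_{1/2}(u-f)=0$, \eqref{equiv} gives $f=u$. Hence $f\in X\cap L^2=E^1_{quad,\beta}(\Gamma)$, as required.
\end{proof}

\section{BMO spaces}\label{secBMO}

In this section $M\in\N^*$ and $\Omega_s=\Omega\cup\{|z|\le1/(8s)\}$. For $A\in\Sy_s^{\kappa,M}$, put $\tilde A=A/z^M$. This function is holomorphic near $\Omega_s$, and
\begin{equation}\label{tilde}
|\tilde A(z)|\simeq s^M(1+s|z|)^{-M}\qquad\text{on }\Omega_s.
\end{equation}
On $\Omega$ this is \eqref{size}. On the disc it holds because $|sz|\le\frac18$ and $|(1-z)^k-1|\le e^{1/4}-1<\frac12$ for $k\le2s$.

\subsection{Comparison of the two families}

\begin{lem}\label{regular}
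Let $g$ be a scalar symbol, holomorphic near $\Omega_s$, with $|g|\le1$ on $\Omega_s$. If $b$ is an $(s,\epsilon)$-block, then $g(\Delta)b$ is a sum $\sum\lambda_ib_i$ of $(s,\infty)$-blocks, converging in $L^1$, with $\sum|\lambda_i|\lesssim1$.
\end{lem}

\begin{proof}
Write $g(D^2)$ as a Cauchy integral over the boundary of $\{w:w^2\in\Omega_s\}$. On this curve, the distance to the spectrum of $D$ is still at least $c|w|$, so \eqref{CT} holds. Moreover $|g(w^2)|\le(8s|w|^2)^\alpha$ there, for every $\alpha>0$. Hence $g(\Delta)$ satisfies the estimate of Lemma \ref{off} for every $\alpha$. It therefore maps $(s,\infty)$-blocks to bounded multiples of $(s,1)$-blocks. We conclude by applying Lemma \ref{blocks} before and after $g(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bmo}(i)]
Let $A\in\Sy_s^{1,M}$ and $A'\in\Sy_s^{2,M}$. By \eqref{tilde}, Lemma \ref{regular} applies to $A/A'$ and to $A'/A$, up to constants. So an atom of either kind is a sum of atoms of the other kind, with $\sum|\lambda_i|\lesssim1$. Together with Remark \ref{banach}, this proves the claim on Hardy spaces.

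For either $\kappa$, the operator $\tilde A(\Delta)$ is a power series in $P$ whose coefficients decay geometrically. It is therefore bounded on $L^1$ and on $L^\infty$. For the same reason, if $b$ has finite support and $\varphi=\tilde A(\Delta)b$, then $\|\varphi\|_{L^2(C_j(B_0))}$ decays faster than any power of $2^{-j}$. Thus $A(\Delta)b=\Delta^M\varphi$ belongs to every $\mathcal M_0^{M,\epsilon}$, where it is the limit of $\Delta^M(\varphi\1_{2^jB_0})$.

Given $f\in BMO_{BZ\kappa,M}$, set $u(x)=f(\Delta^M\1_x)/m(x)$. The function $\Delta^M\1_x/m(x)$ is an atom if $\kappa=1$. If $\kappa=2$, it is a finite combination of atoms with $s=1$ and $\sum|\lambda_i|\le\|(I+\Delta)^M\1_x/m(x)\|_1\le3^M$. So $u$ is bounded. By the previous paragraph, $f(A(\Delta)b)=\langle u,\tilde A(\Delta)b\rangle$ for atoms of both kinds. The two $BMO$ seminorms of $f$ are thus
\[
[u]_\kappa=\sup\big\{|\langle u,\tilde A(\Delta)b\rangle|:\ s\in\N^*,\ A\in\Sy_s^{\kappa,M},\ b\text{ an }(s,\infty)\text{-block}\big\},\qquad\kappa=1,2.
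\]
Lemma \ref{regular}, applied to $A/A'$ and $A'/A$, gives $[u]_1\simeq[u]_2$. Finally, for any $u\in L^\infty$, the functional $\Delta^M\varphi\mapsto\langle u,\varphi\rangle$ belongs to $\mathcal F_M$. So $f$ has a representative in $\mathcal F_M$, and $BMO_{BZ\kappa,M}$ is identified with $\{u\in L^\infty:[u]_1<\infty\}$.
\end{proof}

\begin{rmq}
The same argument shows that, for every $M\in\N^*$, the molecules $(I-P^s)^Mb$ alone generate $H^1_{BZ1,M,\epsilon}(\Gamma)$. This was left open for $M\ge3$ at the end of \cite[\S1.6]{F}.
\end{rmq}

\subsection{The dual of $H^1$}

\begin{proof}[Proof of Theorem \ref{bmo}(ii)]
We use $\kappa=1$ and $\epsilon=\infty$. Since $\Delta^M\1_x/m(x)$ is an atom, $\Delta^M$ is bounded from $L^1$ to $H^1$. So each $\Lambda\in(H^1)^*$ determines $u\in L^\infty$ by $\Lambda(\Delta^M\varphi)=\langle u,\varphi\rangle$. Moreover $[u]_1$ is the supremum of $|\Lambda|$ over atoms, which is $\|\Lambda\|$.

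Conversely, let $u\in L^\infty$ satisfy $[u]_1\le1$. Put $A_n=(1-(1-z)^{2n})^M\in\Sy_n^{1,M}$. The function $u_n=\tilde A_n(\Delta)u$ is bounded, so it acts on $H^1\subset L^1$. For an atom $a=A(\Delta)b$ with $A\in\Sy_s^{1,M}$, we have
\[
\langle u_n,a\rangle=\langle u,\tilde A(\Delta)A_n(\Delta)b\rangle.
\]
If $n\le s$, then $|A_n|\lesssim1$ on $\Omega_s$, and Lemma \ref{regular} gives $|\langle u_n,a\rangle|\lesssim1$. If $n>s$, we write
\[
\langle u,\tilde A(\Delta)b\rangle-\langle u_n,a\rangle=\langle u,\tilde A_n(\Delta)g(\Delta)P^nb\rangle,\qquad g=\frac{\tilde A}{\tilde A_n}\,\frac{1-A_n}{(1-z)^n}.
\]
The polynomial $1-A_n$ is divisible by $(1-z)^{2n}$. By \eqref{stolz} and \eqref{tilde}, on $\Omega_n$,
\[
|g|\lesssim(s/n)^M(1+n|z|)^Me^{-cn|z|}\lesssim(s/n)^M.
\]
Under \eqref{UE}, Lemma \ref{regular} at scale $n$ and \eqref{spread} bound the difference by $C(s/n)^M$. If instead $M>d_0/4$, choose $\nu\in(d_0,4M)$. Then $b$ is $C(n/s)^{\nu/4}$ times an $(n,\infty)$-block, and Lemma \ref{regular} applied to $g\,(1-z)^n$ bounds the difference by $C(s/n)^{M-\nu/4}$.

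In both cases, $|\langle u_n,a\rangle|\lesssim1$ for all $n$ and all atoms $a$, and $\langle u_n,a\rangle\to\langle u,\tilde A(\Delta)b\rangle$ as $n\to\infty$. So $(u_n)$ is bounded in $(H^1)^*$ and converges on a dense subspace. Its weak$^*$ limit $\Lambda$ satisfies $\Lambda(\Delta^M\1_x)=u(x)m(x)$ for all $x$, and hence corresponds to $u$.
\end{proof}

\end{document}
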